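\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\IB}{\mathbb{B}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ip}{\mathfrak{p}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\T}{T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{Dense packings from division rings by sorting minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof of the theorem of Gargava and Serban on dense lattice packings obtained by lifting codes to orders in division rings. We sort the successive minima of all the lifts into one list and discard the lifts that appear too early. No test function, mean value theorem or compactness argument is needed. The proof also removes the loss of a factor $1-\varepsilon$ from the constructive part of the theorem.
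\end{abstract}

\maketitle

\section{Introduction}

A lattice $\Lambda\subset\IR^d$ of covolume $\Vol(\Lambda)$, whose shortest nonzero vectors have length $\lambda_1(\Lambda)$, defines a sphere packing of density
$$\Delta(\Lambda)=\frac{\Vol(\IB(\lambda_1(\Lambda)))}{2^d\Vol(\Lambda)},$$
where $\IB(r)$ is the ball of radius $r$ about the origin. By the Minkowski--Hlawka theorem \cite{Hla43}, some lattice has density at least $2\zeta(d)2^{-d}$. Rogers \cite{Rog47} gained a factor of order $d$ by finding a lattice whose successive minima have a large product and then deforming it with a lemma of Minkowski. Further gains come from symmetry: Vance \cite{Van11} used the units of the Hurwitz order, Venkatesh \cite{Ven13} roots of unity, and Gargava \cite{Gar23} finite subgroups of arbitrary division algebras over $\IQ$. Gargava and Serban \cite[Theorems 1.1 and 4.4]{GS21} combined the two gains for every order and every rank $t\geq2$. They also showed that their bound is reached, up to a factor $1-\varepsilon$, by deforming the lift of a code.

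For large $d$, denser lattices are now known through Klartag's method \cite{Kla25} and its cyclotomic refinements \cite{AGZ26,GGS26}, which give density $c\,d^2(\log\log d)2^{-d}$. Those asymptotic results do not cover a prescribed order and rank. In this note we give a simpler proof of the theorem of Gargava and Serban, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $K$ be a number field of degree $m$, let $A$ be a central division algebra of dimension $n^2$ over $K$, let $\calO$ be an $\calO_K$-order in $A$, and let $G_0\subset\calO^\times$ be a finite group. Fix integers $t\geq 2$ and $nt-t<k<nt$, and put $d=mn^2t$.

For every prime $\ip$ of $\calO_K$ of sufficiently large norm there is a code $C\subset(\calO/\ip\calO)^t$, isomorphic to a sum of $k$ simple left $\calO/\ip\calO$-modules, with the following property. Applying Proposition \ref{prop:minkowski} to the preimage $\Lambda\subset\calO^t$ of $C$ gives a $d$-dimensional $\calO$-lattice $\tilde\Lambda$ with
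\begin{equation}\label{eq:main}
\Delta(\tilde\Lambda)>\frac{|G_0|\,\zeta(d)}{2^{d}}\cdot\frac{t}{e(1-e^{-t})}.
\end{equation}
\end{theorem}

Proposition \ref{prop:minkowski} is Minkowski's deformation, the one used in \cite[Proposition 4.1]{GS21}. Since \eqref{eq:main} contains no $\varepsilon$, one lattice proves both the existential and the constructive assertion of \cite[Theorem 1.1]{GS21}.

The idea of the proof is as follows. Suppose that there are $M$ lifts. Each has $t$ successive minima, which we measure by the suitably normalized volumes of the corresponding balls. Sort these $tM$ numbers. A short vector belongs to few lifts, so the $i$-th number is at least about $i/M$. The geometric mean of the list is therefore at least about $((tM)!)^{1/(tM)}/M\approx t/e$, and some lift does as well as the mean. If we first discard the lifts that appear at the start of the list, the mean rises above $t/(e(1-e^{-t}))$.

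This replaces three steps of \cite{GS21}: the mean value theorem for lifts, its application to Rogers' truncated logarithmic test function, and the passage to the limit by Mahler's compactness theorem. The preliminaries become shorter as well. The index of a principal left ideal takes the place of reduced norms and the norm--trace inequality, and real orthogonal complements take the place of Gram--Schmidt over a semisimple algebra. Section \ref{sec:two} contains the background, Section \ref{sec:three} the count, and Section \ref{sec:four} the proof of the theorem. Only textbook facts are used without proof.

Several ingredients are taken from earlier work. The family of codes, the invariant norm, and the observation that short vectors have reductions of full rank come from \cite{GS21}, which builds on Loeliger \cite{Loe97}, Moustrou \cite{Mou17} and Campello \cite{Cam18}. Aiming for the product of the minima is Rogers' idea. Our proof of Proposition \ref{prop:minkowski} is Minkowski's \cite{Min10}, adapted to modules as in \cite{Van11,GS21}. For recent versions of these two steps, both based on logarithmic lattice sums, see \cite[Section 2]{Aub26} and \cite[Appendix A]{GGS26}. Discarding the worst members of a collection is the expurgation familiar from coding theory \cite{Gal65}. We have not found the sorting argument in the literature on packings.

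\section{Preliminaries on orders}\label{sec:two}

The data $A,\calO,G_0,t,k$ are fixed throughout, and implied constants depend only on them. We write $D=[A:\IQ]=mn^2$, so that $d=Dt$, and $\IF_q=\calO_K/\ip$.

\subsection{Reduction modulo primes}
We recall a standard fact, with its proof.

\begin{lemma}\label{lem:split}
For all but finitely many $\ip$, we have $\calO/\ip\calO\cong M_n(\IF_q)$.
\end{lemma}
\begin{proof}
As $A$ is central simple, the maps $x\mapsto bxc$ span $\End_K(A)$. Those with $b,c\in\calO$ thus generate a submodule of finite index in $\End_{\calO_K}(\calO)$. Since $\calO$ is projective of rank $n^2$ over $\calO_K$, their reductions span $\End_{\IF_q}(\calO/\ip\calO)$ whenever $\ip$ does not divide this index. Then $\calO/\ip\calO$ is central simple of dimension $n^2$ over $\IF_q$, hence a matrix algebra by Wedderburn's theorems.
\end{proof}

\subsection{Lattices and their minima}
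The algebra $A_\IR=A\otimes_\IQ\IR$ is a product of matrix algebras over $\IR$, $\mathbb C$ and $\mathbb H$. If $*$ denotes conjugate transposition and $\T$ the trace of left multiplication, then $\T(x^*y)$ is an inner product on $A_\IR$. Summing over $G_0$ gives a $G_0$-invariant inner product on the left module $A_\IR^t$:
$$\langle x,y\rangle=\sum_{g\in G_0}\sum_{i=1}^t\T\big((gx_i)^*gy_i\big)=\sum_{i=1}^t\T(x_i^*ay_i),\qquad a=\sum_{g\in G_0}g^*g.$$
The element $a$ is invertible because the form is definite, and $\langle bx,y\rangle=\langle x,a^{-1}b^*ay\rangle$ for $b\in A_\IR$. Hence the orthogonal complement of an $A_\IR$-submodule is a submodule. By an \emph{$\calO$-lattice} we mean a full lattice in $A_\IR^t$ that is stable under left multiplication by $\calO$.

Let $\Lambda\subset\calO^t$ be an $\calO$-lattice. Starting from $F_0=0$, choose a shortest vector $v_j=v_j(\Lambda)$ of $\Lambda\setminus F_{j-1}$ and put $F_j=F_{j-1}+A_\IR v_j$. Since $A$ is a division ring, the vectors $v_j\in A^t$ are linearly independent over $A$. Thus $F_j=(Av_1\oplus\dots\oplus Av_j)\otimes_\IQ\IR$ has dimension $jD$, and the process stops at $j=t$. The lengths $\lambda_j=\|v_j\|$ satisfy $\lambda_1\leq\dots\leq\lambda_t$. They are the successive minima of $\Lambda$ over $A$.

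\begin{prop}\label{prop:minkowski}
Put $\mu=(\lambda_1\cdots\lambda_t)^{1/t}$, and let $S$ be the linear map that multiplies $F_j\cap F_{j-1}^\perp$ by $\mu/\lambda_j$ for each $j$. Then $\tilde\Lambda=S\Lambda$ is an $\calO$-lattice with $\Vol(\tilde\Lambda)=\Vol(\Lambda)$ and $\lambda_1(\tilde\Lambda)=\mu$.
\end{prop}
\begin{proof}
The spaces $F_j\cap F_{j-1}^\perp$ are mutually orthogonal submodules of dimension $D$, so $S$ is $A_\IR$-linear and has determinant $1$. A nonzero $x\in\Lambda$ lies in $F_j\setminus F_{j-1}$ for some $j$, and then $\|Sx\|\geq(\mu/\lambda_j)\|x\|\geq\mu$. Equality holds for $x=v_1$.
\end{proof}

\section{A counting result for lifts}\label{sec:three}

Let $\ip$ be as in Lemma \ref{lem:split}. Writing the reductions of the $t$ coordinates side by side gives a surjection
$$\phi:\calO^t\longrightarrow M_{n\times nt}(\IF_q).$$
For a $k$-dimensional subspace $U\subset\IF_q^{nt}$, let $C_U$ be the set of matrices whose rows lie in $U$. A basis of $U$ identifies this left $M_n(\IF_q)$-module with $M_{n\times k}(\IF_q)$, a sum of $k$ copies of the simple module $\IF_q^n$. We call the $\calO$-lattices $\phi^{-1}(C_U)$ the \emph{lifts}. Their number $M$ tends to infinity with $q$, and each has index
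$$Q=q^{n(nt-k)},\qquad q^n\leq Q\leq q^{n(t-1)},$$
in $\calO^t$. Define the \emph{weight} of a vector $x$ and of a lift $\Lambda$ by
$$w(x)=\frac{\Vol(\IB(\|x\|))}{|G_0|\,\zeta(d)\,Q\Vol(\calO^t)},\qquad W(\Lambda)=\Big(\prod_{j=1}^t w(v_j(\Lambda))\Big)^{1/t}.$$
By Proposition \ref{prop:minkowski},
\begin{equation}\label{eq:density}
\Delta(\tilde\Lambda)=\frac{|G_0|\,\zeta(d)}{2^d}\,W(\Lambda).
\end{equation}

\begin{lemma}\label{lem:short}
If $q$ is large enough, then for every nonzero $x\in\calO^t$ with $w(x)\leq t$, the matrix $\phi(x)$ has rank $n$ and $x$ lies in at most $M/Q$ lifts.
\end{lemma}
\begin{proof}
Let $b$ be a nonzero coordinate of $x$. Right multiplication by $b$ is invertible on $A$, and its determinant over $\IQ$ is a homogeneous polynomial of degree $D$ in $b$. Hence
$$[\calO:\calO b]=O(\|x\|^D)=O(Q^{1/t})=O(q^{n-n/t}),$$
which is less than $q^n$ for large $q$. If the reduction $\bar b\in M_n(\IF_q)$ killed a nonzero $u\in\IF_q^n$, then $c\mapsto\bar cu$ would map $\calO/\calO b$ onto $\IF_q^n$, which is impossible. So $\bar b$ is invertible and the $n$ rows of $\phi(x)$ are independent.

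The group $\GL_{nt}(\IF_q)$ acts transitively on independent $n$-tuples. The proportion of subspaces $U$ containing a given such tuple therefore equals the proportion of such tuples lying in a given $U$. As $k\geq n$, this is
\[\prod_{i=0}^{n-1}\frac{q^k-q^i}{q^{nt}-q^i}\leq q^{n(k-nt)}=\frac1Q.\qedhere\]
\end{proof}

Call $x\in\calO^t$ \emph{primitive} if $x\notin\ell\calO^t$ for every prime number $\ell$. We need the classical estimate
\begin{equation}\label{eq:primitive}
\#\{x\in\calO^t\cap\IB(r):x\text{ primitive}\}\leq(1+o(1))\frac{\Vol(\IB(r))}{\zeta(d)\Vol(\calO^t)}\qquad(r\to\infty).
\end{equation}
To see it, note that the conditions for the primes $\ell\leq L$ define a periodic subset of $\calO^t\cong\IZ^d$ of density $\prod_{\ell\leq L}(1-\ell^{-d})$, and that this product tends to $1/\zeta(d)$ as $L\to\infty$.

Now list the $tM$ pairs $(\Lambda,j)$, with $\Lambda$ a lift and $1\leq j\leq t$, in increasing order of $w(v_j(\Lambda))$, breaking ties arbitrarily. Denote these weights by $w_1\leq w_2\leq\dots\leq w_{tM}$.

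\begin{prop}\label{prop:list}
Fix $\alpha,\theta\in(0,1)$. If $q$ is large enough, then $w_i>\theta i/M$ for all $\alpha M\leq i\leq tM$.
\end{prop}
\begin{proof}
Put $y=\theta i/M$, so that $\theta\alpha\leq y\leq t$, and suppose that $w_i\leq y$. Let $P$ be the number of pairs $(\Lambda,x)$ in which $\Lambda$ is a lift and $x\in\Lambda$ is primitive with $w(x)\leq y$.

Let $(\Lambda,j)$ be one of the first $i$ entries of the list. Then $v_j=v_j(\Lambda)$ is primitive. Indeed, if $v_j=\ell x$ with $x\in\calO^t$, then $\ell\neq0$ in $\IF_q$, because $\phi(v_j)\neq0$ by Lemma \ref{lem:short}. So $\phi(x)$ has the same row space as $\phi(v_j)$, and $x$ is a shorter vector of $\Lambda\setminus F_{j-1}$, a contradiction. Since $G_0$ preserves $\calO^t$, $\Lambda$ and the norm, all the pairs $(\Lambda,gv_j)$ with $g\in G_0$ are counted by $P$. Different triples $(\Lambda,j,g)$ give different pairs, as $v_1,\dots,v_t$ are independent over $A$. Hence $P\geq|G_0|\,i$.

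On the other hand, by \eqref{eq:primitive} there are at most $(1+o(1))|G_0|Qy$ primitive vectors of weight at most $y$. This is uniform in $i$, since $Qy\geq\theta\alpha q^n\to\infty$. Each of them lies in at most $M/Q$ lifts, so $P\leq(1+o(1))\,\theta\,|G_0|\,i$. For large $q$ the two bounds are incompatible.
\end{proof}

\section{The packing bound}\label{sec:four}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\alpha,\theta\in(0,1)$, let $q$ be large, and put $h=\lfloor\alpha M\rfloor$. Discard exactly $h$ lifts, including all those that occur in the first $h$ entries of the list. The remaining lifts occupy $N=t(M-h)$ distinct positions, all greater than $h$. The average of $\log W(\Lambda)$ over these lifts is the average of $\log w_i$ over these positions, so Proposition \ref{prop:list} gives
$$\max_\Lambda\log W(\Lambda)\geq\frac1N\sum_{i=h+1}^{h+N}\log\frac{\theta i}{M}.$$
As $q\to\infty$ we have $h/M\to\alpha$ and $(h+N)/M\to\beta:=\alpha+t(1-\alpha)$. Passing to the limit in this Riemann sum, and then letting $\theta\to1$, we obtain
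\begin{equation}\label{eq:mean}
\liminf_{q\to\infty}\,\max_\Lambda\log W(\Lambda)\geq\frac1{\beta-\alpha}\int_\alpha^\beta\log y\,dy=\log\beta-1+\frac{\alpha}{\beta-\alpha}\log\frac\beta\alpha.
\end{equation}

Choose $\alpha=z/(1+z)$ with $z=t/(e^t-1)$. Then
$$\beta=\frac{z+t}{1+z},\qquad z+t=\frac{t}{1-e^{-t}},\qquad\frac\beta\alpha=e^t,\qquad\frac{\alpha}{\beta-\alpha}=\frac zt.$$
The exponential of the right-hand side of \eqref{eq:mean} is therefore
$$\beta e^{z-1}=\frac{t}{e(1-e^{-t})}\cdot\frac{e^z}{1+z}.$$
Since $e^z>1+z$, for every sufficiently large $q$ some lift has $W(\Lambda)>t/(e(1-e^{-t}))$. By \eqref{eq:density}, this is \eqref{eq:main}.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Inequality \eqref{eq:mean} holds for every $\alpha\in(0,1)$. Taking $\alpha$ close to $1$ gives density $(1-\varepsilon)|G_0|\zeta(d)2^{-d}$. This is the better bound for $t=2$, which is derived separately in \cite[Proposition 4.6]{GS21}.
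\item Discarding lifts plays the role that truncating the logarithm plays for Rogers. Both devices have counterparts in the study of sums of random variables with given marginals; see \cite{WW11} for trimmed means of quantiles and \cite{EP06} for truncated test functions.
\end{enumerate}
\end{remarks}

\section{A note on effectivity}

One may always take $k=nt-1$. The lifts are then the $(q^{nt}-1)/(q-1)$ lattices
$$\{x\in\calO^t:\phi(x)u=0\},\qquad [u]\in\mathbb P^{nt-1}(\IF_q).$$
To construct $\tilde\Lambda$, run through the primes of Lemma \ref{lem:split} in order of norm, find $v_1,\dots,v_t$ for each lift by enumerating short vectors, and apply the map $S$. By Theorem \ref{thm:main}, this produces a lattice satisfying \eqref{eq:main} after finitely many steps. We have not tried to optimize the size of $\ip$. For running times in particular families, see \cite[Section 5]{GS21}.

\end{document}
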